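\documentclass[a4paper,11pt]{article}
\usepackage[margin=1.8cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,framed}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\def\e{\mathbb{E}}
\def\pp{\mathbb{P}}
\def\ind{\mathbf{1}}
\def\ms{\mathcal{S}}
\def\mb{\mathcal{B}}
\def\cc{\mathcal{C}}
\def\mr{\mathcal{R}}
\def\ml{\mathcal{L}}
\def\ve{\varepsilon}
\def\Fn{F_{\mathrm{near}}}
\def\Fm{F_{\mathrm{mid}}}
\def\Ff{F_{\mathrm{far}}}
\allowdisplaybreaks
\begin{document}
\title{Exact Output Statistics of Random Binning\\ and a Converse for Arbitrary Binnings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The output statistics of random binning (OSRB) theorem of Yassaee, Aref and Gohari gives rates below which the bin indices of $T$ correlated sources are nearly uniform and independent of side information. This paper asks how small the total variation distance is, and whether another binning can make it smaller. We first determine the expected distance, for every source and all bin sizes, up to a factor depending only on $T$. This gives the exact exponent at all rates.

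The main result is a converse for \emph{arbitrary} binnings. For a uniform bit observed in Gaussian noise at low signal-to-noise ratio, no binning has a better exponent than random binning, on an interval of rates starting at the critical rate. The optimal exponent is thus determined in a range where it lies strictly below the smooth min-entropy converse.
\end{abstract}
\textbf{Index terms---} Random binning, privacy amplification, soft covering, reliability function, converse.

\section{Introduction}
The OSRB theorem \cite[Theorem 1]{yag} concerns i.i.d.\ sources $X_1^n,\dots,X_T^n$ that are binned separately and at random, at rates $R_1,\dots,R_T$. If $\sum_{t\in\ms}R_t<H(X_\ms|Z)$ for every nonempty $\ms$, the joint law of the bin indices and $Z^n$ approaches the ideal one in total variation. In applications this distance is the secrecy or coordination error, so its size matters.

A sharp form of the theorem has to answer two questions. The first is the true size of the distance under random binning. The second is whether a carefully designed binning does exponentially better. We answer the first for all sources, and the second for a family of Gaussian sources.

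\subsection{Main features of the results}
\begin{itemize}
\item Theorem \ref{thm:one} is a two-sided one-shot estimate for any number of sources, with no condition on the rates.
\item Theorem \ref{thm:exp} gives the exact exponent of distributed random binning, with no moment assumption.
\item Theorem \ref{thm:conv} shows that this exponent is optimal among all binnings for the binary-input Gaussian source. The signal-to-noise ratio (SNR) is small but fixed, and the two exponents are exactly equal.
\end{itemize}
One would like the converse for every suitably nondegenerate source and all rates above the critical rate. We do not prove this. Section \ref{s:open} says what is missing.

\subsection{Related previous works}
For one source, Hayashi \cite{hay} found the achievable exponent. Hayashi and Watanabe \cite{hw} showed that it is tight for random binning above a critical rate, and Yagli and Cuff \cite{yc} obtained the corresponding result for soft covering. Recently Cheng, Gao, Li and Qiu \cite{cglq} determined the exponent of random binning at all rates. Regula and Cheng \cite{rc} proved one-shot bounds that match up to a constant for strongly $4$-universal hashing. These two works allow quantum side information, and they contain the finite-alphabet case $T=1$ of Theorem \ref{thm:exp} and, in another form, of Theorem \ref{thm:one}.

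For several sources, the exponent in Theorem \ref{thm:exp} is known to be achievable on finite alphabets \cite{am,cw}. Our upper bound uses the expansion over subsets of Colomer and Winter \cite{cw}, also found by Cheng, Gao and Berta \cite{cgb}. The new part is the matching lower bound. Related $L^1$ estimates for sums and multilinear forms are due to Johnson and Schechtman \cite{js} and Rzeszut \cite{rz}.

All the tightness results above concern random ensembles. For arbitrary maps, the converse known to us comes from the smooth min-entropy \cite{hay,hw,rt}. It bounds the exponent by
\begin{equation}\label{eq:sm}
E_{\mathrm{sm}}(R)=\sup_{u>0}\big\{-\log\e\, p(X|Z)^u-uR\big\},
\end{equation}
which in general exceeds the random binning exponent. Regula and Tomamichel \cite{rt} point out that the optimality of these bounds is not understood even classically. Random constructions are sometimes suboptimal: He, Pradhan and Winter \cite{hpw} beat them in soft covering, for noiseless channels and at high rates. To our knowledge, Theorem \ref{thm:conv} is the first result showing that the random binning exponent is optimal where it differs from \eqref{eq:sm}.

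The converse borrows two techniques. Expanding a kernel in Krawtchouk polynomials is Delsarte's method \cite{del}. Markov's polynomial inequality is applied along the noise parameter as in Eskenazis and Ivanisvili \cite{ei}.

\subsection{Organization}
Section \ref{s:mot} explains the obstacle to a converse. Section \ref{s:res} states the results, and Section \ref{s:conv} proves the converse. Section \ref{s:open} discusses its limits. The proofs of Theorems \ref{thm:one} and \ref{thm:exp} and of four lemmas are in the appendices.

\subsection{Notations}
Logarithms are natural and $p^U$ is the uniform pmf. We write $X_\ms=(X_t:t\in\ms)$, $M_\ms=\prod_{t\in\ms}M_t$ and $R_\ms=\sum_{t\in\ms}R_t$. The set $\ms\subseteq[1:T]$ is always nonempty. For a numerical vector $x$ we put $x_I=\prod_{i\in I}x_i$, and $\partial_I$ is the mixed derivative in the coordinates of $I$.

\section{Motivation}\label{s:mot}
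This section is informal. Given $Z^n$, the probability of a bin is a sum of contributions from its members. Under random binning above the critical rate, the distance is governed by the heaviest member. It raises the probability of the bin by an exponentially small relative amount.

A designed binning might arrange the other members so that they cancel this excess. Without side information that is easy, since one can balance the bins by hand. The bound \eqref{eq:sm} avoids the issue by counting only those members that overfill a bin on their own. This is why it is weaker.

With noisy side information, the cancellation must occur for most observations at once. We move the observation along a line, away from one member $c$. The contribution of $c$ then changes exponentially fast. Many members are plausible for the same observation, and their directions look random. The remaining background is smooth in random directions, so it cannot follow the contribution of $c$.

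The argument is circular as it stands, because the directions look random only where no single member dominates. We break the circle by an induction on the distance travelled along the line.

\section{Output statistics of random and arbitrary binnings}\label{s:res}
Let $X_1,\dots,X_T$ take values in countable sets, and let $Z$ be arbitrary. For maps $\mb_t:\mathcal X_t\to[1:M_t]$ with $M_t\ge2$, put $B_t=\mb_t(X_t)$ and
\[
d(\mb)=\big\|P_{B_{[1:T]}Z}-p^U\times p_Z\big\|_{\mathrm{TV}}.
\]
Here $\|\cdot\|_{\mathrm{TV}}$ is half the $L^1$ norm. Under random binning, all the values $\mb_t(x_t)$ are independent and uniform.

\begin{definition}
Sort the atoms of a pmf $p$ in decreasing order and cut them into consecutive blocks of $M$ atoms. Let $\sigma_1,\sigma_2,\dots$ be the masses of the blocks. Define
\[
\Lambda_M(p)=\Big(\sum_k\sigma_k^2\Big)^{1/2},\qquad \Lambda_\ms=\e_Z\,\Lambda_{M_\ms}(p_{X_\ms|Z}).
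\]
\end{definition}

\begin{theorem}\label{thm:one}
For every source and all $M_t\ge2$, random binning satisfies
\[
\frac1{16}\max_\ms\Lambda_\ms\ \le\ \e_\mb\, d(\mb)\ \le\ \sum_\ms2^{|\ms|}\Lambda_\ms\ \le\ 3^T\max_\ms\Lambda_\ms .
\]
\end{theorem}
The proof is in Appendix \ref{a:one}.

\begin{remark}
A factor exponential in $T$ is unavoidable. Let $Z$ be constant, $M_t=2$ and $X_t=(U,V_t)$, where $U$ is uniform on $K=\lfloor\frac12(4/3)^T\rfloor$ points and the $V_t$ are independent fair bits. Then every $\Lambda_\ms$ equals $K^{-1/2}$. A given tuple of bins is attained with probability at most $K(3/4)^T\le\frac12$, so $\e\,d(\mb)\ge\frac12$.
\end{remark}

For $1<\alpha\le2$, let $H_\alpha(X|Z)=\frac{\alpha}{1-\alpha}\log\e_Z\|p_{X|Z}\|_\alpha$ be Arimoto's conditional entropy. Put
\[
E(X|Z;R)=\sup_{1<\alpha\le2}\frac{\alpha-1}{\alpha}\big(H_\alpha(X|Z)-R\big).
\]
\begin{theorem}\label{thm:exp}
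For $n$ i.i.d.\ copies of any source, and $M_t=\lceil e^{nR_t}\rceil$ with $R_t>0$,
\[
\lim_{n\to\infty}-\frac1n\log\e_\mb\,d(\mb)=\min_\ms E(X_\ms|Z;R_\ms).
\]
\end{theorem}
The proof is in Appendix \ref{a:exp}. Since $H_\alpha\to H$ as $\alpha\downarrow1$, the exponent is positive exactly under the hypothesis of the OSRB theorem.

Now take $T=1$, and let $P$ be the law of $(X,Z)$. The tilted law $Q_\alpha$ has
\[
Q_\alpha(x|z)\propto p(x|z)^\alpha,\qquad Q_\alpha(dz)\propto\|p_{X|Z=z}\|_\alpha\,p(dz).
\]
Write $R(\alpha)$ for the conditional entropy of $X$ given $Z$ under $Q_\alpha$. Appendix \ref{a:exp} shows that $R(\alpha)$ is continuous and that
\begin{equation}\label{eq:D}
D(Q_\alpha\|P)=\frac{\alpha-1}{\alpha}\big(H_\alpha(X|Z)-R(\alpha)\big).
\end{equation}
The \emph{critical rate} is $R(2)$. Let $d_n^*(R)$ be the minimum of $d(\mb)$ over all maps $\mb:\mathcal X^n\to[1:\lceil e^{nR}\rceil]$. A public random seed cannot improve on this minimum.

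\begin{theorem}\label{thm:conv}
For every $\tau\in(0,1)$ there is $\rho_0>0$ with the following property. Let $X$ be uniform on $\{\pm1\}$ and $Z=\rho X+N$, where $N$ is an independent standard Gaussian and $0<\rho\le\rho_0$. Then for every $R\in[R(2),R(1+\tau)]$,
\[
\lim_{n\to\infty}-\frac1n\log d_n^*(R)=E(X|Z;R).
\]
\end{theorem}

\begin{remark}\label{re:gap}
As $\rho\to0$, Taylor expansion gives, uniformly for $1\le\alpha\le2$,
\[
R(\alpha)=\log2-\tfrac12\alpha^2\rho^2+o(\rho^2),\qquad D(Q_\alpha\|P)=\tfrac12(\alpha-1)^2\rho^2+o(\rho^2).
\]
So the theorem covers all of $[R(2),H(X|Z)]$ except a fraction of order $\tau$ at the top. Taking $u=(\alpha^2-1)/2$ in \eqref{eq:sm} gives
\[
E_{\mathrm{sm}}(R(\alpha))\ge\tfrac18(\alpha^2-1)^2\rho^2+o(\rho^2).
\]
The earlier converse is therefore too large by a factor of at least $(\alpha+1)^2/4-o(1)$. At the critical rate this is $9/4-o(1)$.
\end{remark}

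\begin{corollary}
Fix $\tau$, a sufficiently small $\rho$, and $R$ as in Theorem \ref{thm:conv}. For every $\epsilon>0$ there is a finite-alphabet source $(X,Z')$ for which $\limsup-\frac1n\log d_n^*(R)$ is at most $E(X|Z';R)+\epsilon$ and is strictly smaller than its own bound $E_{\mathrm{sm}}(R)$.
\end{corollary}
\begin{proof}
Round $m=\e[X|Z]$ at random to one of the two neighboring points $Z'$ of a fine grid in $[-1,1]$, with $\e[Z'|m]=m$. Draw $X$ with $\e[X|Z',m]=Z'$. Then $(X,m)$ has its original law and $X-Z'-m$ is a Markov chain. By data processing, the optimal exponent for $Z'$ is at most $E(X|Z;R)$. For fixed $\alpha$ and $u$, the terms defining $E$ and $E_{\mathrm{sm}}$ converge to those for $Z$ as the grid is refined. Now apply Remark \ref{re:gap}.
\end{proof}

\section{Converse proof through interpolation along lines}\label{s:conv}
We begin with the tools. The first lemma collects published inequalities.

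\begin{lemma}\label{le:tools}
\begin{enumerate}
\item \cite[Chapter 9]{od} Let $g=\sum_I\hat g(I)x_I$ on the uniform cube. For $0<\vartheta\le1$ we have $\sum_I\vartheta^{|I|}\hat g(I)^2\le\|g\|_{1+\vartheta}^2$. If $g$ has degree at most $l$, then $\|g\|_4\le3^{l/2}\|g\|_2$ and $\|g\|_2\le e^l\|g\|_1$.
\item (V.~A.~Markov \cite[Section 5.2]{be}) A real polynomial $\Pi$ of degree at most $w$, bounded by $1$ on $[-1,1]$, satisfies $|\Pi^{(l)}(1)|\le w^{2l}/l!$.
\end{enumerate}
\end{lemma}

\begin{lemma}\label{le:mom}
Let $\xi_i$ be independent, with $|\xi_i|\le2$ and $\sum_i(\e\xi_i)^2\le b$. For every $\lambda>0$,
\[
\e\Big(\sum_{|I|=l}u_I\xi_I\Big)^2\le(4+1/\lambda)^l\,e^{\lambda b}\sum_{|I|=l}u_I^2 .
\]
\end{lemma}
\begin{proof}
The second-moment matrix of $(1,\xi_i)$ is at most $\mathrm{diag}(1+\lambda(\e\xi_i)^2,\ 4+1/\lambda)$ in the semidefinite order. Take the tensor product over $i$.
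\end{proof}

\subsection{Reduction to one bin}
\emph{Problem definition:} Fix $\alpha\in[1+\tau,2]$ and put $Q=Q_\alpha$. We use the equivalent observation $m=\tanh(\rho z)$, and write $\bar m=\tanh(\alpha\rho z)$. Then
\[
P(x,m)=p(m)\frac{1+xm}2,\qquad Q(x,m)=q(m)\frac{1+x\bar m}2 .
\]
In the variable $z$, we have $p\propto e^{-z^2/2}\cosh(\rho z)$ and $q\propto e^{-z^2/2}\cosh(\alpha\rho z)^{1/\alpha}$. Split $D(Q\|P)=D_1+D_2$, where $D_1=D(q\|p)$. For a nonempty set $\cc\subseteq\{\pm1\}^n$, let
\[
G(m)=\frac1{|\cc|}\sum_{c\in\cc}\prod_{i=1}^n(1+c_im_i)-1 .
\]
Norms of functions of the vector $m$ are taken under $p^n$.

\begin{proposition}\label{pr}
Let $\rho\le\rho_0(\tau)$ and $0<\gamma<\rho^2$. For all large $n$, every $\cc$ with $|\cc|\le2e^{n(\log2-R(\alpha))}$ satisfies
\[
\|G\|_1>\ve:=e^{-n(D_1+D_2+\gamma)}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:conv}]
By continuity, $R=R(\alpha)$ for some $\alpha\in[1+\tau,2]$. Suppose that a map with $M$ bins has distance $d\le\ve/4$. Some bin $\cc$, with index $b$, has $\|MP(b|m)-1\|_1\le2d$. Here $MP(b|m)=\lambda(1+G)$ with $\lambda=M|\cc|2^{-n}$. Taking means gives $|\lambda-1|\le2d$. Hence $\|G\|_1\le4d$ and $|\cc|\le2^{n+1}/M$, which contradicts the proposition for large $n$.

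Letting $\gamma\to0$, the optimal exponent is at most $D(Q\|P)$. By \eqref{eq:D} this is at most $E(X|Z;R)$. Theorem \ref{thm:exp} gives the reverse inequality.
\end{proof}

The rest of this section proves the proposition. Assume that $\|G\|_1\le\ve$ along a sequence $n\to\infty$.
\begin{framed}
\begin{itemize}
\item \emph{Part (1) of the proof:} the assumption restricts the overlaps within $\cc$ and the derivatives of $G$.
\item \emph{Part (2) of the proof:} we restrict $G$ to random lines, each attached to a member of $\cc$, and split it into near, middle and far contributions.
\item \emph{Part (3) of the proof:} an induction over scales shows that the far contribution cannot cancel the near one.
\end{itemize}
\end{framed}
The symbols $C$ and $\kappa$ denote large and small positive constants. They depend only on $\tau$ and may change between lines. The same holds for the constants in $O(\cdot)$. We choose parameters
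\[
\beta,\quad\delta_0,\quad\eta,\quad\rho
\]
in this order, each sufficiently small in terms of $\tau$ and its predecessors. All parameters, including $\gamma$, are fixed before $n\to\infty$. Put
\[
s=n\rho^2,\qquad \ve_1=\ve e^{nD_1}=e^{-n(D_2+\gamma)}.
\]
By the expansions in Remark \ref{re:gap}, $e^{-Cs}\le\ve\le e^{-\kappa s}$ and $|\cc|\le e^{Cs}$. Also $\ve\le\ve_1$.

\subsection{Part (1): overlaps and derivatives}
Let $\mu$ be uniform on $\cc$, and put $\hat\mu(I)=\sum_c\mu(c)c_I$. Let $b_w$ be the average of $\hat\mu(I)^2$ over $|I|=w$. The \emph{overlap} of two words is $r(c,c')=\frac1n\sum_ic_ic_i'$. Call the pair \emph{near} if $r>\beta$, \emph{far} if $|r|\le\eta$, and \emph{middle} otherwise.

\begin{lemma}\label{le:pair}
We have $b_w\le\ve^{1.8}$ for $1\le w\le\kappa s$, and $(\mu\times\mu)\{|r|>\eta\}\le\ve^{1.5}$.
\end{lemma}

Define
\[
\nabla_l(y)=\rho^l\Big(\sum_I(\partial_IG(y))^2\Big)^{1/2},
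\]
where the sum is over the sets $I$ of size $l$ such that $|y_i|\ge\rho$ for all $i\in I$. In particular $\nabla_0=|G|$.

\begin{lemma}\label{le:der}
For $1\le l\le s$,
\[
\|\nabla_l\|_1\le\ve\,(Cs/l)^{2l}\qquad\text{and}\qquad\|\nabla_l\|_1\le\ve\,(C/\rho)^l(s/l)^{3l/4}.
\]
\end{lemma}
Both lemmas are proved in Appendix \ref{a:part1}.

\subsection{Part (2): restriction to lines}
\underline{Construction of the lines}: Fix a smooth even function $\chi$ with $0\le\chi\le1$, not identically zero and supported in $1\le|v|\le2$. Call $\rho\le|m|\le2\rho$ the \emph{window}. For a pair $(c,m)$ and complex $\zeta$, set
\[
\xi_i=\chi(m_i/\rho)(c_i-\bar m_i),\qquad m(\zeta)=m-\zeta\rho^2\xi .
\]
We refer to $(c,m)$ as a \emph{line}. Its direction is centered: $\e_Q[\xi_i|m_i]=0$.

Let $S_1=\sum_i\log\frac{q(m_i)}{p(m_i)}$ and $S_2=\sum_i\log\frac{1+c_i\bar m_i}{1+c_im_i}$. Define the weight
\[
\omega(c,m)=\ind\{|S_1-nD_1|\le n^{2/3}\}\,\big(1-n^{-2/3}|S_2-nD_2|\big)^+ .
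\]
Let $\pp$ be the measure $\mu(c)\,Q^n(dm|c)\,\omega(c,m)$ on lines, and let $\e_\pp$ be integration against it. Its total mass tends to $1$ by Chebyshev's inequality.

\begin{lemma}\label{le:line}
Let $0\le\delta\le3\delta_0$ and $y=m(\delta)$.
\begin{enumerate}
\item For each $c_i$, the map $m_i\mapsto y_i$ is a bijection that preserves the window and fixes all other points. Under $Q$, the law of $(c_i,y_i)$ is $q_\delta(y_i)(1+c_i\bar m_\delta(y_i))/2$, with $q_\delta$ even and $\bar m_\delta$ odd. Moreover $\e\,\bar m_\delta^2\le C\rho^2$ and $\e[\xi_i|y_i]=O(\delta\rho)$. The average of $\xi_i$ over a uniform sign $c_i$, with $y_i$ fixed, is $O(\rho)$.
\item $\e_\pp\big[q_\delta^n(y)/p^n(y)\big]\le e^{nD_1+C\delta^2s+o(n)}$.
\item Put $\psi(c,y)=\omega(c,m)\prod_i(1+c_i\bar m_\delta(y_i))$. There is a set $\mr$ of lines with $\pp(\mr^c)\le e^{-\kappa s}$, and a constant $\kappa_0=\kappa_0(\tau)>0$, such that on $\mr$
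\begin{equation}\label{eq:psi}
\psi(c,y)\le\ve_1^{-1}e^{-\kappa_0\delta s}\prod_i(1+c_iy_i).
\end{equation}
\end{enumerate}
\end{lemma}
The proof is in Appendix \ref{a:line}. For fixed $\delta$ we identify a line with the pair $(c,y)$. In these coordinates, $\pp$ is $\mu(c)\psi(c,y)\,q_\delta^n(dy)$.

\begin{lemma}\label{le:ker}
For $0\le\delta\le3\delta_0$ and $0\le\theta\le\rho^2$, let
\[
\Theta(c,c')=\prod_i(1+\theta c_ic_i')\int\psi(c,y)\psi(c',y)\,dq_\delta^n .
\]
The average $\bar\Theta$ of $\Theta(c,c')$ over uniform $c'\in\{\pm1\}^n$ does not depend on $c$, and
\[
\sum_{r(c,c')\le\beta}\mu(c)\mu(c')\Theta(c,c')\le\bar\Theta+\ve .
\]
\end{lemma}
The proof is in Appendix \ref{a:ker}.

\medskip\noindent\emph{Part (2a): Splitting $G$ on a line.} On the line $(c,m)$, put
\[
W_{c'}(\zeta)=\mu(c')\prod_i(1+c_i'm_i(\zeta)),\qquad F(\zeta)=G(m(\zeta))=\Fn(\zeta)+\Fm(\zeta)+\Ff(\zeta).
\]
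The three terms sum $W_{c'}$ over the near, middle and far partners of $c$. The constant $-1$ is included in $\Ff$.

Under $Q^n(\cdot|c)$, the numbers $\chi_i=\chi(m_i/\rho)$ are i.i.d.\ with mean $\bar\chi\ge\kappa$. Also $\e\,W_{c'}(0)\le\mu(c')e^{Cs\,r(c,c')^+}$, because $0\le\e_Q[Xm]\le C\rho^2$. Hence, outside a set of $\pp$-measure $e^{-\kappa s}$, the line belongs to $\mr$ and satisfies
\[
\max_{c'\in\cc}\Big|\sum_ic_ic_i'(\chi_i-\bar\chi)\Big|\le\eta n,\qquad\sum_{c'}W_{c'}(0)\le e^{Cs},\qquad\Fm(0)\le\ve^{1.2}.
\]
The first bound follows from Hoeffding's inequality and $|\cc|\le e^{Cs}$. The other two follow from Markov's inequality, since Lemma \ref{le:pair} gives $\e_\pp\Fm(0)\le\ve^{1.5}e^{C\beta s}\le\ve^{1.4}$.

On such a line, for $|\zeta|\le1/\eta$,
\begin{equation}\label{eq:slope}
\frac{W_{c'}'(\zeta)}{W_{c'}(\zeta)}=-\rho^2\sum_i\frac{c_i'\xi_i}{1+c_i'm_i(\zeta)}=-s\big(\bar\chi\,r(c,c')+O(\eta)\big).
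\end{equation}
Integrating, and differentiating the product defining $W_{c'}$, we obtain for $\delta,u\in[0,1]$
\begin{gather}
\max_{|\zeta|\le1/\eta}|\Ff|\le e^{Cs},\qquad\max_{|\zeta|\le9\delta_0}|\Fm|\le\ve,\label{eq:fm}\\
\Fn(\delta+u)\le e^{-\kappa\beta us}\Fn(\delta),\qquad|\Fn^{(l)}(\delta)|\le(Cs)^l\Fn(\delta).\label{eq:near}
\end{gather}

For $0<a\le\delta_0$, we say that a statement holds \emph{at level $a$} if it fails on a set of $\pp$-measure at most $e^{-as+o(n)}$. Thus \eqref{eq:slope}--\eqref{eq:near} hold at every such level. We will intersect only polynomially many statements with a uniform $o(n)$ term, which preserves the level.

\medskip\noindent\emph{Part (2b): Passing from norms to values on a line.} Fix $\delta\le3\delta_0$, put $y=m(\delta)$, and let
\[
\ell(y)=\sum_{c'}\mu(c')\psi(c',y)\ind_\mr(c',y).
\]
This is the density of $y$ on $\mr$ with respect to $q_\delta^n$. For any fixed function $\Phi\ge0$, the following hold at level $a$:
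\begin{align}
\ell(y)&\le\ve_1^{-1}e^{-\kappa_0\delta s}\Fn(\delta)+e^{as},\label{eq:t1}\\
\Phi(y)&\le e^{as}\,\ell(y)\int\Phi\,dq_\delta^n,\label{eq:t2}\\
\Phi(y)&\le e^{nD_1+(2a+C\delta^2)s}\,\ell(y)\,\|\Phi\|_1 .\label{eq:t3}
\end{align}
For \eqref{eq:t1}, bound the near terms of $\ell$ by \eqref{eq:psi}. The other terms have total $\pp$-integral at most $2$, by Lemma \ref{le:ker} with $\theta=0$, so Markov's inequality applies. For \eqref{eq:t2}, integrate $\ell$ over the set where the inequality fails. For \eqref{eq:t3}, apply \eqref{eq:t2} to $\Phi p^n/q_\delta^n$, and use Lemma \ref{le:line}(2) with Markov's inequality.

Take $\Phi=|G|$ and combine \eqref{eq:t1} with \eqref{eq:t3}. If $a\le\kappa_0\delta/4$, then at level $a$
\begin{equation}\label{eq:star}
|F(\delta)|\le\tfrac12\Fn(\delta)+\ve_1e^{(3a+C\delta^2)s}.
\end{equation}

\subsection{Part (3): induction over scales}
Let $\delta_{i+1}=\delta_i^{1.1}$. We prove the following statement for each fixed $i\ge0$:
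\begin{equation}\tag{$\mathrm A_i$}
\text{for every }0<a\le\delta_{i+2},\qquad\max_{|\zeta|\le\delta_i}|\Ff(\zeta)|\le\ve_1e^{(\delta_i^{1.3}+4a)s}\quad\text{at level }a.
\end{equation}

\noindent\emph{Part (3a): The first scale.} Let $k=\lceil\delta_0^2s\rceil$, and let $\Pi$ be the Taylor polynomial of $\Ff$ at $0$ of degree $k$. By \eqref{eq:fm} and Cauchy's estimates,
\[
|\Ff-\Pi|\le2e^{Cs}\eta^{k+1}\le\ve\qquad\text{on }|\zeta|\le1.
\]
Put $A=\max_{|\zeta|\le\delta_0}|\Ff|$ and $B=\ve_1e^{(3a+C\delta_0^2)s}$. Apply \eqref{eq:star} at the $k+1$ equally spaced points of $[2\delta_0,3\delta_0]$. By \eqref{eq:fm} and \eqref{eq:near}, at each of these points
\[
|\Pi|\le\tfrac32e^{-\kappa\beta\delta_0s}\Fn(\delta_0)+3B.
\]
Lagrange interpolation from these points to the disc $|\zeta|\le\delta_0$ costs a factor at most
\[
\sum_{l=0}^k\frac{(4k)^k}{l!\,(k-l)!}\le(8e)^k.
\]
Since $\delta_0$ is small compared with $\beta$, we get $A\le\frac14\Fn(\delta_0)+4(8e)^kB$. On the other hand, \eqref{eq:star} at $\delta_0$ gives $\Fn(\delta_0)\le2A+4B$. Hence $A\le10(8e)^kB$, which proves $(\mathrm A_0)$.

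\medskip
Now let $i\ge1$ and assume $(\mathrm A_{i-1})$. Set
\[
\delta=\delta_i,\qquad y=m(\delta),\qquad h=\delta^{1.1},\qquad\iota=\delta^{1.15},\qquad j=\lceil\iota s\rceil,
\]
and fix $0<a\le\delta_{i+2}=\delta^{1.21}$. Note that $\delta_{i-1}^{1.3}=\delta^{13/11}$. Since $\delta_0$ is small,
\begin{equation}\label{eq:scales}
\delta^{13/11}+4a\le\iota,\qquad C\iota\log(1/\iota)\le h/8,\qquad Ch\le\beta\delta,\qquad9\delta\le\delta_{i-1}.
\end{equation}

\noindent\emph{Part (3b): The near contribution is small at $\delta$.} Apply $(\mathrm A_{i-1})$ at level $h=\delta_{i+1}$, and apply \eqref{eq:star} at the point $\delta/2$ at the same level. Together with \eqref{eq:fm}, they give $\Fn(\delta/2)\le\ve_1e^{6hs}$. By \eqref{eq:near} and \eqref{eq:scales},
\begin{equation}\label{eq:light}
\Fn(\delta)\le\ve_1e^{-hs}\quad\text{at level }h.
\end{equation}
Let $\ml$ be the set of lines in $\mr$ that satisfy \eqref{eq:light}. Then $\pp(\ml^c)\le e^{-hs+o(n)}$. By \eqref{eq:t1}, we have $\ell(y)\le2e^{as}$ at level $a$.

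\medskip\noindent\emph{Part (3c): Given $y$, the word $c$ has nearly ideal low moments.} For fixed $y$, define two measures on the cube,
\[
\nu_y(c)=\mu(c)\psi(c,y)\ind_\ml(c,y),\qquad\bar\nu_y(c)=2^{-n}\psi(c,y).
\]
The measure $\bar\nu_y$ is dominated by the product posterior of $c$ given $y$. In particular its mass is at most $1$. With $\theta=\iota\rho^2$, put
\[
V(y)=\sum_I\theta^{|I|}\Big(\sum_c(\nu_y-\bar\nu_y)(c)\,c_I\Big)^2 .
\]
This is the quadratic form of the kernel $\prod_k(1+\theta c_kc_k')\in[0,e^{\iota s}]$, evaluated at $\nu_y-\bar\nu_y$. Expand it and integrate against $q_\delta^n$.
\begin{itemize}
\item In the $(\nu,\nu)$ term, near pairs contribute at most $e^{(\iota-h)s}$, by \eqref{eq:psi} and \eqref{eq:light}. The other pairs contribute at most $\bar\Theta+\ve$, by Lemma \ref{le:ker}.
\item The $(\nu,\bar\nu)$ term would equal $\bar\Theta$ without the restriction to $\ml$. So it is at least $\bar\Theta-e^{\iota s}\pp(\ml^c)$.
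\item The $(\bar\nu,\bar\nu)$ term equals $\bar\Theta$.
\end{itemize}
Thus $\int V\,dq_\delta^n\le e^{(\iota-h)s+o(n)}$. By \eqref{eq:t2} and \eqref{eq:scales},
\begin{equation}\label{eq:V}
V(y)\le e^{-hs/2}\quad\text{at level }a.
\end{equation}

\noindent\emph{Part (3d): The first $j$ Taylor coefficients of $F$.} Since $G$ is multilinear,
\[
F(\delta+\zeta)=\sum_l(-\zeta\rho)^lU_l,\qquad U_l=\rho^l\sum_{|I|=l}\partial_IG(y)\,\xi_I .
\]
For fixed $y$, each $\xi_k$ is a function of $c_k$, and it vanishes unless $y_k$ lies in the window. So $U_l$ is a polynomial of degree at most $l$ in $c$.

Apply Lemma \ref{le:mom} under the product posterior, with $\lambda=1$ and $b=C\delta^2s$, as Lemma \ref{le:line}(1) permits. This gives
\[
\sum_c\bar\nu_y(c)U_l^2\le5^le^{C\delta^2s}\,\nabla_l(y)^2 .
\]
The polynomial $U_l^2$ has degree at most $2l$. Use Cauchy--Schwarz on its Fourier coefficients, then Lemma \ref{le:tools}, and then Lemma \ref{le:mom} on the uniform cube with $\lambda=\iota$ and $b=Cs$. We obtain
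\[
\Big|\sum_c(\nu_y-\bar\nu_y)(c)U_l^2\Big|\le\theta^{-l}\sqrt{V(y)}\;3^l\,(5/\iota)^le^{C\iota s}\,\nabla_l(y)^2 .
\]
The measure $\pp$ restricted to $\ml$ is $\nu_y(c)\,q_\delta^n(dy)$. Markov's inequality for each fixed $y$ therefore gives, at level $a$,
\[
|U_l|\le e^{as/2}\,\nabla_l(y)\Big[C^le^{C\delta^2s}+\Big(\frac C{\iota\rho}\Big)^le^{C\iota s}V(y)^{1/4}\Big].
\]
Bound $\nabla_l(y)$ by \eqref{eq:t3}. Use the second estimate of Lemma \ref{le:der} for the first term in brackets, and the first estimate for the second term. With \eqref{eq:V}, for $1\le l\le j$,
\[
(2\delta\rho)^l|U_l|\le2\ve_1e^{(3.5a+C\delta^2)s}\Big[\big(C\delta(s/l)^{3/4}\big)^l+\big(C(s/l)^2/\iota\big)^le^{C\iota s-hs/8}\Big].
\]
The first term in brackets is at most $e^{C\delta^{4/3}s}$ for every $l$. The second is at most $1$, by \eqref{eq:scales}. The term $U_0=G(y)$ is bounded directly by \eqref{eq:t3}. Consequently, at level $a$,
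\begin{equation}\label{eq:tay}
\sum_{l\le j}\frac{|F^{(l)}(\delta)|}{l!}(2\delta)^l\le4(j+1)\,\ve_1e^{(3.5a+C\delta^{4/3})s}.
\end{equation}

\noindent\emph{Part (3e): Closing the induction.} Expand $\Ff=F-\Fn-\Fm$ around $\delta$, on the disc of radius $2\delta$. This disc contains $|\zeta|\le\delta$.

Consider first the terms of order at most $j$. Those of $F$ are bounded by \eqref{eq:tay}. By \eqref{eq:near}, \eqref{eq:scales} and \eqref{eq:light}, those of $\Fn$ sum to at most
\[
\ve_1e^{-hs}\sum_{l\le j}\frac{(C\delta s)^l}{l!}\le\ve_1e^{-hs}(C\delta/\iota)^j\le\ve_1 .
\]
Those of $\Fm$ sum to at most $2\ve$, by \eqref{eq:fm} and Cauchy's estimates on the disc of radius $8\delta$.

For the terms of order above $j$, use $(\mathrm A_{i-1})$ at level $a$. By \eqref{eq:scales}, it bounds $\Ff$ by $\ve_1e^{\iota s}$ on the disc of radius $8\delta$ around $\delta$. These terms therefore sum to at most $\ve_1e^{\iota s}4^{-j}\le\ve_1$.

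Finally $C\delta^{4/3}\le\delta^{1.3}$, and $e^{as/2}$ absorbs the polynomial factors. This proves $(\mathrm A_i)$.

\medskip\noindent\emph{Part (3f): The contradiction.} We now know \eqref{eq:light} for every fixed $i\ge1$. So $\Fn(\delta_i)\le\ve_1$ on a set of $\pp$-measure tending to $1$.

But $c$ is near itself. Since $\log2-R(\alpha)=\e_Q\log(1+X\bar m)$, the bound on $|\cc|$ and the law of large numbers give $W_c(0)\ge e^{-nD_2-o(n)}$, also on a set of measure tending to $1$. By \eqref{eq:slope},
\[
e^{-n(D_2+\gamma)}=\ve_1\ge\Fn(\delta_i)\ge W_c(\delta_i)\ge e^{-nD_2-C\delta_is-o(n)}.
\]
Hence $\gamma\le C\delta_i\rho^2$ for every $i$. This is impossible, because $\delta_i\to0$. Proposition \ref{pr} follows.\qed

\section{Limits of the converse}\label{s:open}
Some hypothesis on the source is necessary. If $X$ is a uniform bit and $Z$ is constant, a balanced map with $2^k$ bins has distance zero, whereas random binning has a finite exponent.

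The proof uses two further restrictions, which we do not know to be necessary. Low SNR and $\tau>0$ separate near pairs from far pairs in Lemmas \ref{le:pair} and \ref{le:ker}. The smooth density of $Z$ permits arbitrarily short moves along a line, and it gives the second estimate of Lemma \ref{le:der}. We leave open the optimal exponent at large SNR, at rates just below $H(X|Z)$, and below the critical rate. We also leave open the case of the binary symmetric channel.

\appendix
\section{Proof of Theorem \ref{thm:one}}\label{a:one}
Condition on $Z=z$ and omit it from the notation. Put $Y_t(x_t)=M_t\ind\{\mb_t(x_t)=1\}$. These variables are independent, with mean $1$. Let
\[
L_\ms=\sum_{x_\ms}p(x_\ms)\prod_{t\in\ms}Y_t(x_t).
\]
The series converges in $L^1$, so the steps below pass from finite sums to the limit. By symmetry among the bins, the expected distance is $\frac12\e|L_{[1:T]}-1|$.

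\emph{Upper bound.} We have
\[
L_{[1:T]}-1=\sum_\ms\sum_{x_\ms}p(x_\ms)\prod_{t\in\ms}(Y_t(x_t)-1).
\]
Fix $\ms$ and put $M=M_\ms$. Each product has $L^1$ norm at most $2^{|\ms|}$, so the first block contributes at most $2^{|\ms|}\sigma_1$. Distinct products are orthogonal and have second moment at most $M$. Every atom of block $k+1$ is at most $\sigma_k/M$. Thus the remaining blocks have $L^2$ norm at most $(\sum_k\sigma_k^2)^{1/2}$. The total is at most $(2^{|\ms|}+1)\Lambda_M$, which gives the upper bound.

\emph{Lower bound.} Jensen's inequality gives $\e|L_{[1:T]}-1|\ge\e|L_\ms-1|$. Suppose that $Y,Y^{(1)},Y^{(2)},\dots$ are i.i.d.\ and that $a_k\ge0$. By convexity,
\[
\e\Big|b+\sum_ka_kY^{(k)}\Big|\le\e\Big|b+Y\sum_ka_k\Big|.
\]
Apply this to each $Y_t(x_t)$ in turn, conditionally on all other variables. Every tuple $x_\ms$ then receives its own independent copies. We obtain
\[
\e|L_\ms-1|\ge\e\Big|\sum_ip_i(A_i-1)\Big|,
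\]
where the $p_i$ are the atoms of $p_{X_\ms}$ and the $A_i/M$ are i.i.d.\ Bernoulli$(1/M)$.

Let $A_i'$ be independent copies and $J_i=\ind\{A_i\ne A_i'\}$. Khintchine's inequality states that $\e|\sum_i\pm a_i|\ge(\sum_ia_i^2/2)^{1/2}$ for independent fair signs \cite{sz}. After symmetrization, it bounds the last display below by
\[
\frac M{2\sqrt2}\,\e\Big(\sum_ip_i^2J_i\Big)^{1/2}.
\]
Since $\e J_i\ge1/M$, we may lower it to $1/M$. Consider the events that exactly one $J_i$ in block $k$ is nonzero. They give
\[
\e\Big(\sum_{i\in\text{block }k}p_i^2J_i\Big)^{1/2}\ge\frac{\sigma_k}M\Big(1-\frac1M\Big)^{M-1}\ge\frac{\sigma_k}{eM}.
\]
By convexity of the Euclidean norm, the expected distance is at least $\Lambda_M/(4\sqrt2\,e)\ge\Lambda_M/16$. Now average over $z$.\qed

\section{Proof of Theorem \ref{thm:exp}}\label{a:exp}
By Theorem \ref{thm:one}, it suffices to find the exponent of $\Lambda=\e\Lambda_M(p_{X^n|Z^n})$ for one source, with $M=e^{nR+o(n)}$. Put $u=1-1/\alpha$ and $\phi=uH_\alpha(X|Z)$. H\"older's inequality on each block gives $\Lambda_M(p)\le\|\sigma\|_\alpha\le M^u\|p\|_\alpha$. So the exponent is at least $E(X|Z;R)$.

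For the reverse inequality, note that $dQ_\alpha/dP=e^\phi Q_\alpha(x|z)^u$. Hence
\[
R(\alpha)=-e^\phi\,\e_P\big[Q_\alpha(X|Z)^u\log Q_\alpha(X|Z)\big].
\]
The integrand is bounded by $1/(eu)$ in absolute value, so $R(\alpha)$ is finite and continuous on $(1,2]$. Taking the $Q_\alpha$-mean of $\log(dQ_\alpha/dP)$ gives \eqref{eq:D}.

Consider the pairs $(x^n,z^n)$ with $|\frac1n\log Q_\alpha^n(x^n|z^n)+R(\alpha)|\le\epsilon$. Their $Q_\alpha^n$-probability tends to $1$, so their $P^n$-probability is at least $\frac12e^{-n(D(Q_\alpha\|P)+\epsilon)}$. For each $z^n$ there are at most $K=e^{n(R(\alpha)+\epsilon)}$ such sequences $x^n$. Their conditional mass is at most that of the first $\lceil K/M\rceil$ blocks, and hence at most $\lceil K/M\rceil^{1/2}\Lambda_M$. The exponent is therefore at most
\[
\phi-uR(\alpha)+\tfrac12(R(\alpha)-R)^+ .
\]
If $R(2)\ge R$, take $\alpha=2$. If $R(\alpha)=R$ for some $\alpha$, take that value. In both cases the bound equals $\phi-uR\le E(X|Z;R)$. Otherwise $R(\alpha)<R$ for all $\alpha$, and the bound is at most $\phi$. As $\alpha\downarrow1$ we have $\phi\to0$, while $E(X|Z;R)\ge0$.\qed

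\section{Proofs of Lemmas \ref{le:pair} and \ref{le:der}}\label{a:part1}
We have $G=\sum_{I\ne\emptyset}\hat\mu(I)m_I$. Under $p$, the variable $m$ is symmetric, $\rho_1:=\e|m|$ lies in $[\rho/2,\rho]$, and $\e m^2\le2\rho^2$. The density of $m/\rho$ is bounded by an absolute constant.

\begin{proof}[Proof of Lemma \ref{le:pair}]
Let $g$ be the conditional expectation of $G$ given the signs of the $m_i$. Its Fourier coefficients are $\rho_1^{|I|}\hat\mu(I)$ for $I\ne\emptyset$. Also $\|g\|_1\le\ve$ and $\|g\|_2\le e^s$. For a small constant $\vartheta$, H\"older's inequality gives
\[
\|g\|_{1+\vartheta}\le\ve^{1-2\vartheta}e^{2\vartheta s}\le\ve^{0.9}.
\]
By Lemma \ref{le:tools}, $(\vartheta\rho_1^2)^w\binom nwb_w\le\ve^{1.8}$. Since $\binom nw\ge(n/w)^w$, we get $b_w\le\ve^{1.8}$ for $1\le w\le\vartheta s/4$.

Choose an even $k$, proportional to $s$, with $k\le\vartheta s/4$ and $\eta^{-k}\le\ve^{-0.1}$. Draw $k$ independent uniform indices, and let $I$ be the set of those drawn an odd number of times. Then $\Pr[I=\emptyset]\le(k/n)^{k/2}\le\rho^k$, and $I$ is uniform given its size. Hence
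\[
\e_{\mu\times\mu}\,r^k=\e\,\hat\mu(I)^2\le\rho^k+\ve^{1.8}\le2\ve^{1.8},
\]
because $\rho$ is small in terms of $\eta$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:der}]
\emph{First estimate.} Write $G=G_1+G_2$, where $G_1$ collects the terms of degree at most $w=\lceil Cs\rceil$. For every $l\ge0$ and a large enough $C$,
\[
\sum_{|I|=l}\|\rho^l\partial_IG_2\|_2^2\le\sum_{|J|>w}(4\rho^2)^{|J|}\le2^{-w}e^{8s}\le\ve^2 .
\]
So $G_2$ contributes at most $\ve$ to $\|\nabla_l\|_1$, and $\|G_1\|_1\le2\ve$.

For $J\subseteq[1:n]$, multiply the coordinates of $m$ in $J$ by $\zeta$ and evaluate $G_1$. The result is a polynomial of degree at most $w$ in $\zeta$. For $\zeta\in[-1,1]$ it is an average of $G_1$ over sign changes, so its $L^1$ norm is at most $2\ve$. Pair it with a function bounded by $1$ and apply Lemma \ref{le:tools}(2). This gives
\[
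\Big\|\sum_{I\subseteq J,\ |I|=l}m_I\,\partial_IG_1\Big\|_1\le2\ve\,\frac{w^{2l}}{(l!)^2}\le2\ve\,(ew/l)^{2l}.
\]
Now choose $J$ uniformly. The sum is a polynomial of degree $l$ in the signs that encode $J$, with top coefficients $2^{-l}m_I\partial_IG_1$. By Lemma \ref{le:tools}(1),
\[
\e\Big(\sum_{|I|=l}(m_I\partial_IG_1)^2\Big)^{1/2}\le2\ve\,(2e)^l(ew/l)^{2l}.
\]
Every set $I$ counted in $\nabla_l$ has $|m_I|\ge\rho^l$. This proves the first estimate.

\emph{Second estimate.} We may assume that $G$ is a nonzero polynomial, so that $G\ne0$ almost surely. Put $u_I=\rho^l\partial_IG$, which does not depend on the coordinates in $I$. Integrating $G\prod_{i\in I}\mathrm{sgn}(m_i)$ over those coordinates gives $\rho_1^l\partial_IG$. Hence $\|u_I\|_1\le2^l\ve$.

Since $v=m_i/\rho$ has a bounded density, $\e|a+bv|^{-3/4}\le C|b|^{-3/4}$ for all $a$ and $b$. Applying this to the coordinates in $I$, one at a time, gives
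\[
\e\big[|u_I|^{7/4}|G|^{-3/4}\big]\le C^l\|u_I\|_1 .
\]
Now $\nabla_l\le(\sum_{|I|=l}|u_I|^{7/4})^{4/7}$. By H\"older's inequality,
\[
\|\nabla_l\|_1\le\|G\|_1^{3/7}\Big(\sum_{|I|=l}\e\big[|u_I|^{7/4}|G|^{-3/4}\big]\Big)^{4/7}\le\ve\,(Cn/l)^{4l/7}.
\]
Take the geometric mean of this bound and the first estimate, with weights $7/8$ and $1/8$. Since $n=s/\rho^2$, the second estimate follows.
\end{proof}

\section{Proof of Lemma \ref{le:line}}\label{a:line}
Work with one coordinate, in the variable $v=m/\rho$. Primes denote derivatives in $v$. On the window, the densities $P(x,v)$ and $Q(x,v)$ are bounded below. These densities and $\xi(x,v)$ have derivatives of each fixed order bounded uniformly in small $\rho$.

The map $v\mapsto v-\delta\rho\,\xi(x,v)$ is increasing and is the identity off the window. It commutes with changing the signs of both $x$ and $v$. By a change of variables, the image law has density
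\[
Q_\delta=Q+\delta\rho\,(Q\xi)'+O(\delta^2\rho^2)
\]
on the window, and density $Q$ elsewhere. Centering means that $\sum_xQ\xi=0$. Hence $q_\delta=q\,(1+O(\delta^2\rho^2))$ and $\bar m_\delta=\bar m+O(\delta\rho)$. Both preimages of a given point lie within $O(\delta\rho)$ of it. This gives the two statements about the mean of $\xi$, and proves item 1.

For item 2, write
\[
\frac{q_\delta}{p}(y)=\frac qp(m)\Big(1-\delta\rho\,\xi\,\big(\log\tfrac qp\big)'+O(\delta^2\rho^2)\Big).
\]
By centering, the bracket has $Q$-mean $1+O(\delta^2\rho^2)$. Multiply over the independent coordinates, and use $S_1\le nD_1+n^{2/3}$ on the support of $\omega$.

For item 3, the same change of variables gives
\[
\log\frac{Q_\delta(x|y)}{P(x|y)}=\log\frac{Q(x|m)}{P(x|m)}+\delta\rho\,\Psi+O(\delta^2\rho^2),\qquad\Psi=\xi'+\xi\,\Big(\log\frac{Pq}{p}\Big)' .
\]
The function $\Psi$ is bounded. Also $\log\frac{Q(x|m)}{P(x|m)}$ equals $(\alpha-1)x\operatorname{artanh}m$ plus a function of $m$ alone. Integration by parts and centering give
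\[
\e_Q\Psi=-\e_Q\Big[\xi\Big(\log\frac{Q(x|m)}{P(x|m)}\Big)'\Big]=-(\alpha-1)\rho\;\e_Q\frac{\chi(v)(1-\bar m^2)}{1-m^2}\le-\kappa\rho .
\]
Let $\mr$ be the set where $\sum_i\Psi_i\le\frac n2\e_Q\Psi$. Hoeffding's inequality gives $\pp(\mr^c)\le e^{-\kappa s}$. On $\mr$, whenever $\omega>0$,
\[
\log\frac{\psi(c,y)}{\prod_i(1+c_iy_i)}\le nD_2+n^{2/3}-\kappa\delta s+C\delta^2s .
\]
Since $\delta\le3\delta_0$ is small and $n^{2/3}\le\gamma n$ for large $n$, this proves \eqref{eq:psi}.\qed

\section{Proof of Lemma \ref{le:ker}}\label{a:ker}
The kernel is invariant under simultaneous sign changes and permutations, and it is positive semidefinite. Hence
\[
\Theta=\sum_{w=0}^na_wK_w,\qquad K_w(c,c')=\binom nw^{-1}\sum_{|I|=w}c_Ic_I',\qquad a_w\ge0,\quad a_0=\bar\Theta .
\]
Since $\omega\le1$,
\[
0\le\Theta\le\prod_i(1+\theta c_ic_i')\big(1+c_ic_i'\,\e\bar m_\delta^2\big)\le e^{Cs\,r^+}.
\]
Setting $c=c'$ gives $\sum_wa_w\le e^{Cs}$. Averaging over independent products $c_ic_i'$ of mean $\beta$ gives $\sum_wa_w\beta^w\le e^{C\beta s}$.

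By Lemma \ref{le:pair}, the middle pairs contribute at most $\ve^{1.5}e^{C\beta s}$. On the far pairs, the term $w=0$ contributes at most $\bar\Theta$. Put $k=\lceil\beta s\rceil$. We show that each of the three remaining ranges of $w$ contributes $o(\ve)$.

\emph{Degrees $1\le w\le k$.} The $\mu\times\mu$-mean of $K_w$ is $b_w$, and $|K_w|\le1$. By Lemma \ref{le:pair}, its integral over the far pairs is at most $2\ve^{1.5}$. Also $\sum_{w\le k}a_w\le\beta^{-k}e^{C\beta s}\le\ve^{-0.4}$, because $\beta$ is small.

\emph{Degrees $k<w<n-k$.} Since $|K_{n-w}|=|K_w|$, assume $w\le n/2$. For a far pair, group the signs $c_ic_i'$ into $n'=(1-|r|)n/2$ opposite couples and $|r|n$ equal signs. Then $\binom nwK_w$ is the coefficient of $\zeta^w$ in $(1-\zeta^2)^{n'}(1\pm\zeta)^{|r|n}$.

If $w\le\eta^2n$, Cauchy's estimate at radius $w/(\eta n)$ gives $|K_w|\le(5\eta)^w$.

If $w>\eta^2n$, note that the sets $I$ which split a couple cancel each other. So $|K_w|$ is at most the probability that a uniform $w$-set splits no couple. Compare it with a set that includes each index independently with probability $w/n$. That set has size $w$ with probability at least $1/(n+1)$. Hence
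\[
|K_w|\le(n+1)(1-w/n)^{n'}\le(n+1)e^{-\eta^2n/4}.
\]
In both cases $e^{Cs}|K_w|\le\ve^2$, by the choice of $\eta$ and then of $\rho$.

\emph{Degrees $w\ge n-k$.} First let $\theta=0$. The coefficient of $c_Ic_I'$ in $\Theta$ is
\[
\int\e[\omega\,c_I|y]^2\,dq_\delta^n,
\]
where the expectation is under the product posterior. Condition also on the $c_i$ for which $y_i$ lies in the window. Then $S_1$ is fixed, and $S_2$ is a constant plus $(\alpha-1)\rho\sum_iz_ic_i$, summed over the other coordinates.

The triangular factor of $\omega$ is a characteristic function. It is therefore a probability mixture of the functions $e^{\mathrm i\lambda\sum_iz_ic_i}$, up to factors of modulus one. Off the window,
\[
\big|\e[c_ie^{\mathrm i\lambda z_ic_i}|y_i]\big|^2=1-(1-\bar m_i^2)\cos^2(\lambda z_i).
\]
The interval $|z|\le\frac12$ lies off the window, and $\int_{-1/2}^{1/2}\cos^2(\lambda z)\,dz\ge\frac14$ for every $\lambda$. By Jensen's inequality and independence, the coefficient is at most $(1-\kappa)^{|I|}$.

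Multiplying the kernel by $\prod_i(1+\theta c_ic_i')$ changes this bound to $(1-\kappa+\theta)^{|I|}(1+\theta)^{n-|I|}$. There are at most $(en/k)^k$ sets with $|I|\ge n-k$, and $k\le\rho^2n$. So $\sum_{w\ge n-k}a_w\le e^{-\kappa n}\le\ve^2$. Adding the contributions proves the lemma.\qed

\end{document}
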